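\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\kmin}{k_{0,\mathrm{min}}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Var}{Var}

\title{Phase shift in periodically driven Markov networks:\\
The optimal bound and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodically driven stochastic system follows its protocol with a delay that
can be expressed as a phase shift. A tight bound on this phase is known for two
states. It has been conjectured to extend to fully connected networks, with the
slowest link setting the time scale. We determine the optimal bound for every
network. It follows from a static minimization and is tight at every frequency.
The conjecture turns out to be false for every number of states $N\geq3$, and
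the phase can even approach $\pi$. For identical links with symmetric rates,
however, the conjecture holds if and only if $N\leq33$. We also identify all
networks in which the slowest link always controls the lag, and prove a bound
for arbitrary topology in terms of the spectral gap and the strength of the
driving.
\end{abstract}

\section{Introduction}

Periodic driving is a standard way of operating small fluctuating devices such
as heat engines and molecular pumps~\cite{seif12,schm08,raha08}. Since
relaxation takes time, the state of such a device trails its control
parameters. One measure of this lag is the distance from the instantaneous
equilibrium distribution, which is related to the dissipated
work~\cite{vaik09,frez17}.

Much of what is known about driven systems beyond linear response takes the form
of inequalities. Examples are uncertainty relations~\cite{bara15,koyu19}, speed
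limits~\cite{shir18,ito20} and, for diffusion, curvature bounds on the excess
entropy production~\cite{naga26}. Deg\"unther, Koyuk and Seifert~\cite{degu21}
have added an inequality for the lag itself. They defined a phase shift for
arbitrary periodic protocols and derived a tight bound on it for two states. For
fully connected networks, they conjectured an analogous bound on the basis of
numerical data. They also asked for a bound that covers networks with missing
links. To our knowledge, both problems have remained open.

In this paper, we treat networks of any size and topology. Our first main result
is the optimal protocol-independent bound on the phase of any given network. As
a second main result, we disprove the conjecture and classify the networks for
which a bound of this type survives. Third, we find the exact range of validity
of the conjecture for identical symmetric links. Fourth, we derive a bound for
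arbitrary topology that takes the strength of the driving into account.

\section{Setup}

We use the model of Ref.~\cite{degu21} with $k_BT=1$. The probabilities of the
$N$ states of a connected network obey
\begin{equation}\label{eq:me}
\partial_tp_i=-Q_i,\qquad Q_i\equiv\sum_jJ_{ij},\qquad
J_{ij}\equiv p_ik_{ij}-p_jk_{ji},
\end{equation}
with rates
\begin{equation}\label{eq:rates}
k_{ij}(t)=k_{0,ij}\,e^{\alpha_{ij}[E_i(t)-E_j(t)]},\qquad
k_{0,ji}=k_{0,ij},\qquad \alpha_{ji}=1-\alpha_{ij}\in[0,1].
\end{equation}
The rate amplitude $k_{0,ij}$ is positive on links and zero otherwise, and
$\kmin$ is its minimum over the links. We call $\alpha_{ij}$ the splitting. A
protocol consists of smooth energies $E_i(t)$ with period
$\mathcal{T}=2\pi/\Omega$ whose differences are not all constant. The system is
in its periodic steady state, which is unique and positive. An overbar denotes
the average over one period.

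The phase is built from the two coefficients
\begin{equation}\label{eq:ab}
a_1\equiv\frac1\Omega\,\overline{\sum_ip_i\,\partial_t^2E_i}
\qquad\text{and}\qquad
b_1\equiv\overline{\sum_ip_i\,\partial_tE_i}.
\end{equation}
The second one is the mean entropy production rate and is positive. Since $a_1$
will turn out to have either sign, we write
\begin{equation}\label{eq:phase}
\Delta\varphi\equiv\arccot(a_1/b_1)\in(0,\pi).
\end{equation}
For $a_1>0$, this is the phase $\arctan(b_1/a_1)$ of Ref.~\cite{degu21}. The
two-state bound obtained there is
\begin{equation}\label{eq:two}
\Delta\varphi\leq\arctan\left(f(\alpha)\frac{\Omega}{k_0}\right),\qquad
f(\alpha)\equiv\alpha^\alpha(1-\alpha)^{1-\alpha}\in[1/2,1],
\end{equation}
and the conjecture for fully connected networks is
\begin{equation}\label{eq:conj}
\Delta\varphi\leq\arctan\left(\frac{\Omega}{\kmin}\right).
\end{equation}

\section{Optimal bound for an arbitrary network}\label{sec:opt}

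Our aim is to remove all time derivatives from the coefficients~\eqref{eq:ab}.
We introduce the potentials $\mu_i\equiv E_i+\ln p_i$ and the affinities
$A_{ij}\equiv\mu_i-\mu_j$. Eliminating the energies from the
rates~\eqref{eq:rates} gives $J_{ij}=m_{ij}\psi_{ij}'(A_{ij})$ with
\begin{equation}
m_{ij}\equiv k_{0,ij}\,p_i^{1-\alpha_{ij}}p_j^{\alpha_{ij}}=m_{ji},\qquad
\psi_{ij}(A)\equiv\int_0^A\left[e^{\alpha_{ij}x}-e^{-(1-\alpha_{ij})x}\right]\dif x .
\end{equation}
The function $\psi_{ij}(A)=\psi_{ji}(-A)$ is convex, and positive for $A\neq0$.
We regard
\begin{equation}
\Psi(p,\mu)\equiv\sum_{i<j}m_{ij}\psi_{ij}(A_{ij})
\end{equation}
as a function of independent variables $p$ and $\mu$. It is a dual dissipation
potential in the sense of the theory of gradient flows, and is of the known
hyperbolic-cosine type for $\alpha_{ij}=1/2$~\cite{miel14,pele22}. The energies
do not appear in it explicitly, a property called
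tilt-independence~\cite{miel20,pele22}. Its derivatives are
\begin{equation}\label{eq:R}
\frac{\partial\Psi}{\partial\mu_i}=Q_i,\qquad
p_i\frac{\partial\Psi}{\partial p_i}=R_i\equiv
\sum_j(1-\alpha_{ij})\,m_{ij}\psi_{ij}(A_{ij})\geq0 .
\end{equation}

Along a solution of the master equation~\eqref{eq:me}, we thus have
$\dif\Psi/\dif t=\sum_iQ_i(\partial_t\mu_i-R_i/p_i)$. Together with
$\partial_tE_i=\partial_t\mu_i+Q_i/p_i$, this yields
\begin{equation}\label{eq:F}
\sum_iQ_i\,\partial_tE_i=\frac{\dif\Psi}{\dif t}+F,\qquad
F(p,\mu)\equiv\sum_i\frac{Q_i(Q_i+R_i)}{p_i}.
\end{equation}
We will often write $F=\sum_iQ_iH_i$ with
\begin{equation}\label{eq:H}
H_i\equiv\frac{Q_i+R_i}{p_i}
=\sum_j\frac{m_{ij}}{p_i}\int_0^{A_{ij}}e^{\alpha_{ij}x}\,\dif x ,
\end{equation}
where the last form follows from
$\psi_{ij}''(x)+(1-\alpha_{ij})\psi_{ij}'(x)=e^{\alpha_{ij}x}$. The
instantaneous entropy production rate is
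\begin{equation}
\Sigma(p,\mu)\equiv\sum_iQ_i\mu_i=\sum_{i<j}J_{ij}A_{ij}.
\end{equation}
It is positive unless all $\mu_i$ are equal, in which case $F=\Sigma=0$.

We now integrate both expressions in~\eqref{eq:ab} by parts. The total
derivatives $\dif\Psi/\dif t$ and $\sum_iQ_i\ln p_i$ average to zero, which
leaves the exact relations
\begin{equation}\label{eq:identity}
\Omega a_1=\overline{F}\qquad\text{and}\qquad b_1=\overline{\Sigma}.
\end{equation}
They imply our first main result. For every network and every protocol,
\begin{equation}\label{eq:main}
\Delta\varphi\leq\arccot\left(\frac{\kappa}{\Omega}\right)
\qquad\text{with}\qquad
\kappa\equiv\inf_{p,\mu}\frac{F(p,\mu)}{\Sigma(p,\mu)},
\end{equation}
and at every frequency the right hand side is the supremum of the phase over all
protocols. The infimum runs over positive $p$ and non-constant $\mu$. Since $F$
and $\Sigma$ are both homogeneous of degree one in $p$, normalization can be
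ignored. For $\kappa>0$ the bound reads $\arctan(\Omega/\kappa)$, and for
$\kappa=-\infty$ it equals $\pi$.

The inequality follows by averaging $F\geq\kappa\Sigma$. To approach equality,
we keep the energies at $-\ln p_i$ and shift them by $\mu_i$ during one short
pulse per period. As shown in Appendix~\ref{app:sat}, smooth versions of this
protocol bring $\Omega a_1/b_1$ arbitrarily close to $F(p,\mu)/\Sigma(p,\mu)$.
Hence, the bound~\eqref{eq:conj} holds for a given network if and only if
$\kappa\geq\kmin$. We also show there that any network with $\kappa<\kmin$
admits a violation with $a_1>0$. The failure of the conjecture therefore does
not depend on the branch chosen in~\eqref{eq:phase}.

For two states, $F=J_{12}(H_1-H_2)$ and equation~\eqref{eq:H} give
\begin{equation}
\frac{F}{\Sigma}=\frac{k_0}{A_{12}}\int_{x_0}^{x_0+A_{12}}
\left[e^{\alpha x}+e^{-(1-\alpha)x}\right]\dif x,\qquad x_0\equiv\ln(p_2/p_1).
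\end{equation}
The infimum of the integrand is $1/f(\alpha)$. Thus $\kappa=k_0/f(\alpha)$, and
the bound~\eqref{eq:two} is the case $N=2$ of~\eqref{eq:main}.

\section{Bounds in terms of the slowest link}\label{sec:fail}

A new effect arises as soon as a state has two neighbors. Probability can then
flow through this state, so that its net outflow $Q_i$ is small while $R_i$ is
not. Its contribution to $F$ is negative if
\begin{equation}\label{eq:window}
-R_i<Q_i<0,
\end{equation}
and it is amplified by the factor $1/p_i$ if the state is rarely occupied.

Condition~\eqref{eq:window} can be met for any given values of the $m_{ij}$,
provided that $i$ has at least two neighbors and $\alpha_{ij}<1$ for one of
them. Starting from $\mu=0$, we give this neighbor a small potential, which makes
$R_i$ positive. We then adjust the potential of a second neighbor to restore
$Q_i=0$, and finally lower $\mu_i$ slightly. All potentials can be kept
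arbitrarily small.

As an example, we take three fully connected states with a common rate amplitude
$k_0=1$ and splittings $\alpha_{12}=1/2$ and $\alpha_{31}=\alpha_{32}=3/4$. For
\begin{equation}
p=(1,\,1,\,24^{-4})\qquad\text{and}\qquad\mu=(4\ln\tfrac34,\,4\ln2,\,0),
\end{equation}
we have $m_{12}=1$ and $m_{31}=m_{32}=1/24$, and thus
\begin{equation}
\begin{aligned}
J_{21}&=\tfrac{64}{9}-\tfrac{9}{64}, &
J_{31}&=\tfrac1{24}\left(\tfrac{64}{27}-\tfrac34\right), &
J_{32}&=\tfrac1{24}\left(\tfrac18-2\right),\\
H_1&=-\tfrac{55}{32}-\tfrac1{24},\quad &
H_2&=\tfrac{110}{9}+\tfrac16, &
H_3&=\tfrac43\,24^3\left(\tfrac{64}{27}+\tfrac18-2\right).
\end{aligned}
\end{equation}
These values give $F\simeq12.39+87.32-96.87=2.84$ and $\Sigma\simeq27.64$. Short
pulses therefore lead to $\tan\Delta\varphi\simeq9.7\,\Omega/k_0$, which violates
the conjecture~\eqref{eq:conj} at every frequency.

Our second main result shows how general this failure is. It consists of two
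statements for networks with $N\geq3$.
\begin{itemize}
\item[(i)] Fix the links and their splittings. If the network is a star whose
hub $h$ has $\alpha_{hj}=1$ on all links, then $\kappa=\kmin$ for all rate
amplitudes, so that the bound~\eqref{eq:conj} holds and is tight. In every other
case, there are rate amplitudes for which $\kappa<0$.
\item[(ii)] Let $0<\alpha_{ij}<1$ on all links. Then $\kappa=-\infty$ for all
rate amplitudes if at least one link is missing. The same is true for a fully
connected network that contains three states with
\begin{equation}\label{eq:nu}
\alpha_{31}\geq\alpha_{32}\qquad\text{and}\qquad
\nu\equiv\frac{1-2\alpha_{12}}{\alpha_{31}}+\frac{2\alpha_{12}}{\alpha_{32}}<2 .
\end{equation}
\end{itemize}
Both statements are proven in Appendix~\ref{app:class}.

The stars in (i) describe a receptor for which several ligands compete. Their
concentrations vary arbitrarily in time, while the unbinding rates $k_{0,hj}$
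are fixed. The lag of such a sensor is bounded through the slowest unbinding
rate, however strong the signal is. A fully connected network with $N\geq3$ is
never a star. Thus, no choice of splittings makes the conjecture true for all
rate amplitudes.

Statement (ii) shows that a common rate amplitude does not save the conjecture
either. The splittings that obey~\eqref{eq:nu} include an open set, and for
$\alpha_{31}=\alpha_{32}$ the condition reduces to $\alpha_{31}>1/2$. For
missing links, Ref.~\cite{degu21} suggested a bound based on effective rates
between all pairs of states. According to (ii), no such bound can be independent
of the energies if the splittings lie strictly between $0$ and $1$.

Violations do not require pulses. Appendix~\ref{app:class} also contains a
counterexample with a single harmonic, namely a rocked double well.

\section{Fully connected network with symmetric rates}\label{sec:sym}

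The most natural case left open by statements (i) and (ii) is the fully
connected network with $k_{0,ij}=k_0$ and $\alpha_{ij}=1/2$. Here, our third
main result is
\begin{align}
\Delta\varphi&\leq\arctan\left(\frac{\Omega}{2k_0}\right)
\quad\text{for all protocols if and only if }N\leq7,\label{eq:seven}\\
\Delta\varphi&\leq\arctan\left(\frac{\Omega}{k_0}\right)
\quad\text{for all protocols if and only if }N\leq33.\label{eq:33}
\end{align}
Both equivalences hold at each frequency, and the first bound is tight for
$2\leq N\leq7$. The two-state result~\eqref{eq:two} thus remains exact up to
seven states, and the conjecture first fails at $N=34$.

For the proof, we show in Appendix~\ref{app:sym} that it suffices to minimize
over distributions that are concentrated on two states. Each of the other $N-2$
states still makes a finite negative contribution to $F$. For any $N$, the
result is
\begin{equation}\label{eq:kN}
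\frac{\kappa}{k_0}=\inf_{y>0,\;z\in\mathbb{R}}
\frac{2\cosh y\cosh z-(N-2)\gamma(\rho)}{y\coth y}
\end{equation}
with
\begin{equation}\label{eq:gamma}
\rho\equiv\sqrt{1+\frac{\sinh^2y}{\cosh^2[(y-z)/2]}},\qquad
\gamma(\rho)\equiv\max_{u>0}\frac{(1-u^2)\,[1-1/(\rho u)]}{2(1-\rho^{-2})}>0 .
\end{equation}
The two thresholds follow from elementary estimates of this expression, which
are given in the same appendix.

\section{A bound for arbitrary topology}\label{sec:gap}

By statement (ii), a useful bound for a general network needs information about
the energies. Let $\lambda$ be the minimum over one period of the spectral gap of
the instantaneous rate matrix. This rate accounts for both the topology and the
barriers. Furthermore, let $K\equiv\max_{i,t}\sum_jk_{ij}(t)$ be the largest
escape rate, and let $\delta$ be an upper bound on $|\mu_i(t)-\mu_j(t)|$ for all
times and all pairs of states. Our fourth main result is
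\begin{equation}\label{eq:gap}
\Delta\varphi\leq
\arctan\left(\frac{\Omega}{\lambda e^{-\delta}-\delta\sqrt{\lambda K}}\right),
\end{equation}
which holds whenever the denominator is positive. It can be evaluated without
solving the master equation. If $|E_i(t)-E_j(t)-E_i^0+E_j^0|\leq\varepsilon$ for
all pairs and times, with constant offsets $E_i^0$, then
\begin{equation}\label{eq:apriori}
\delta=(2^N-1)\,\varepsilon
\end{equation}
is an admissible choice for all rates, frequencies and waveforms. Both relations
are derived in Appendix~\ref{app:gap}.

For $\varepsilon\to0$ at fixed offsets, the bound~\eqref{eq:gap} tends to
$\arctan(\Omega/\lambda)$. This value is approached by weak pulses along the
slowest relaxation mode. A fully connected network has
$\lambda\geq\min_{i<j}k_{0,ij}/f(\alpha_{ij})\geq\kmin$, so the conjecture is
true in linear response. However, the bound~\eqref{eq:gap} stays close to this
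limit only for $\delta\ll\sqrt{\lambda/K}$. Apart from a numerical factor, this
scale is optimal, since there are networks with arbitrarily small $\lambda/K$ in
which $a_1<0$ at $\delta\simeq17\sqrt{\lambda/K}$. These three claims are also
verified in Appendix~\ref{app:gap}. A short-lived intermediate state can thus
make the phase strongly nonlinear at driving amplitudes far below $k_BT$.

\section{Conclusion}

We have reduced the largest possible phase shift of a periodically driven Markov
network to a static minimization. The resulting bound is tight at every
frequency and contains the known two-state bound. The conjectured extension to
$N$ states fails for every $N\geq3$ because of currents through rarely occupied
states. It holds in linear response and for up to $33$ states with identical
symmetric links, and the same inequality holds for stars that describe
competitive binding. For general networks, the spectral gap controls the lag
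within an explicit range of driving strengths. We have not optimized the
dependence on $N$ in~\eqref{eq:apriori}. It also remains open which asymmetric
splittings are compatible with the bound~\eqref{eq:conj} if all rate amplitudes
are equal.

\appendix
\numberwithin{equation}{section}

\section{Saturating the bound~\eqref{eq:main}}\label{app:sat}

Fix $\Omega$, a positive normalized $p^*$ and a non-constant $\mu^*$. Consider
the periodic pulse
\begin{equation}
E_i(t)=-\ln p_i^*+\begin{cases}\mu_i^*,&0\leq t<\tau,\\
0,&\tau\leq t<\mathcal{T}.\end{cases}
\end{equation}
The propagator over one period is a positive stochastic matrix that depends
smoothly on $\tau$. Its eigenvalue $1$ is simple, and for $\tau=0$ the
eigenvector is $p^*$. Hence, $p(t)=p^*+\mathcal{O}(\tau)$ uniformly in $t$.
During the pulse, $\mu=\mu^*+\mathcal{O}(\tau)$. At all other times
$\mu=\mathcal{O}(\tau)$, so that $F$ and $\Sigma$ are of order $\tau^2$. It
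follows that
\begin{equation}
\frac{\overline F}{\overline\Sigma}
=\frac{\tau F(p^*,\mu^*)+\mathcal{O}(\tau^2)}
{\tau\Sigma(p^*,\mu^*)+\mathcal{O}(\tau^2)}
\to\frac{F(p^*,\mu^*)}{\Sigma(p^*,\mu^*)}\qquad\text{for }\tau\to0 .
\end{equation}

At fixed $\tau$, we now replace the pulse by the Fej\'er means of its Fourier
series. These are finite Fourier sums, to which the
relations~\eqref{eq:identity} apply. They are uniformly bounded and converge to
the pulse except at its jumps. The rates then converge in $L^1$. By Gronwall's
inequality the propagators converge uniformly, and so do the periodic steady
states. By dominated convergence, $\overline F$ and $\overline\Sigma$ tend to
their values for the pulse. Thus, the infimum of $\Omega a_1/b_1$ is $\kappa$,
even among protocols with finitely many harmonics.

Any two such protocols can be joined by a continuous path of protocols, because
the Fourier sums with constant energy differences form a subspace of codimension
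at least two. The attainable values of $\Omega a_1/b_1$ therefore form an
interval. It contains positive numbers, since for small $\mu$ the vector $Q$ is
of first order and $R$ is of second order, which gives $F>0$. For
$\kappa<\kmin$, some protocol consequently has $0<\Omega a_1/b_1<\kmin$.

\section{Derivation of statements (i) and (ii)}\label{app:class}

\paragraph{Statement (i).}
For a star with $\alpha_{hj}=1$, we have $R_h=0$ and $m_{hj}=k_{0,hj}p_j$. For a
leaf $j$, equation~\eqref{eq:H} gives $H_j=k_{0,hj}A_{jh}$. Therefore,
\begin{equation}
F=\frac{Q_h^2}{p_h}+\sum_{j\neq h}k_{0,hj}J_{jh}A_{jh}\geq\kmin\Sigma .
\end{equation}
Let $A_{jh}$ be non-zero only for the slowest leaf, and let $p_j\to0$ for this
leaf. The first term is then of order $p_j^2$, whereas $\Sigma\propto p_j$. This
proves $\kappa=\kmin$.

Every other network has a state $i$ with at least two neighbors and with
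$\alpha_{ij}<1$ for one of them. Indeed, suppose that all states with two or more
links have $\alpha_{ij}=1$ on each of them. No two of these states can be
adjacent, since $\alpha_{ij}+\alpha_{ji}=1$. A connected network with $N\geq3$ is
then a star of the above type.

For such a state $i$, we set $p_i=\eta$ and $k_{0,ij}=\eta^{\alpha_{ij}-1}$ on
its links. All other probabilities and the amplitudes of all other links are set
to $1$. Then $m=1$ on every link, so that $Q$, $R$ and $\Sigma$ do not depend on
$\eta$. For any $\mu$ that obeys~\eqref{eq:window}, we obtain $F\to-\infty$ as
$\eta\to0$. Hence, $\kappa<0$ for small $\eta$.

\paragraph{Statement (ii).}
We first show that $\kappa$ is at most the value $\kappa_{\mathcal S}$ for the
network induced on any connected subset $\mathcal S$ of at least two states. Fix
$p$ and $\mu$ on $\mathcal S$ and set $p_l=\eta$ for $l\notin\mathcal S$. Choose
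the remaining $\mu_l$ to minimize $\Psi$. A minimizer exists with all $\mu_l$ in
the interval $[\min_{\mathcal S}\mu,\max_{\mathcal S}\mu]$, because truncating
the potentials to this interval increases no term of $\Psi$. By~\eqref{eq:R},
$Q_l=0$ for $l\notin\mathcal S$, so these states drop out of the sums for $F$
and $\Sigma$. Since $0<\alpha_{il}<1$, the weights $m_{il}$ of the links that
leave $\mathcal S$ vanish for $\eta\to0$. Thus $F$ and $\Sigma$ tend to their
values for $\mathcal S$ alone, which proves $\kappa\leq\kappa_{\mathcal S}$.

A connected network with a missing link contains two unlinked states $1$ and $2$
with a common neighbor $3$. In both cases of (ii), it therefore suffices to
consider three states, labeled such that $\alpha_{31}\geq\alpha_{32}$. For
$L>1$, we choose
\begin{equation}
p_3=1,\qquad p_1=L^{1/\alpha_{31}}\leq p_2=L^{1/\alpha_{32}},
\end{equation}
which gives $m_{3j}=k_{0,3j}L$. Since $Q_3$ and $R_3$ are proportional to $L$, a
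fixed $\mu$ fulfills~\eqref{eq:window} for all $L$. State $3$ then contributes
$-CL^2$ to $F$ with $C>0$. The other two states contribute
$\mathcal{O}[(L^2+m_{12}^2)/p_1]$, and $\Sigma=\mathcal{O}(L+m_{12})$. Either
$m_{12}=0$, or
\begin{equation}
k_{0,12}\,m_{12}\leq m_{12}^2/p_1=k_{0,12}^2L^\nu
\end{equation}
with $\nu<2$. In both cases, $F=-CL^2+o(L^2)$ and $0<\Sigma=o(L^2)$ for
$L\to\infty$. Hence, $\kappa=-\infty$.

\paragraph{A single harmonic.}
Consider the chain $1$--$3$--$2$ with unit rate amplitudes and
$\alpha_{31}=\alpha_{32}=\alpha\in(0,1/2)$, and let $\beta\equiv1-\alpha$. We
choose $E_3=B$ and $E_1=-E_2=x\equiv E\sin\Omega t$ with any $E>0$. With
$G_i\equiv\sum_jk_{ij}/\alpha_{ij}$, the rates~\eqref{eq:rates} obey
$\sum_iQ_i\partial_tE_i=\sum_ip_i\partial_tG_i$. Integrating by parts gives
$\Omega a_1=\sum_i\overline{Q_iG_i}$.

Within one period, $p(t)$ varies by $\mathcal{O}(1/\Omega)$. Averaging the master
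equation then shows that, for $\Omega\to\infty$, it tends to the stationary
distribution of the period-averaged rates. In this limit, $p_1=p_2$ and
\begin{equation}
Q_3=2p_1e^{-\beta B}\left(c\cosh\alpha x-\cosh\beta x\right),\qquad
G_3=\frac2\alpha\,e^{\alpha B}\cosh\alpha x,
\end{equation}
where the constant $c$ is fixed by $\overline{Q_3}=0$ and is independent of $B$.
Since $\cosh\beta x/\cosh\alpha x$ increases with $|x|$, the outflow $Q_3$
changes from positive to negative at a single value $|x|=x_*$. As $G_3$ increases
with $|x|$,
\begin{equation}
\overline{Q_3G_3}=\overline{Q_3\,[G_3-G_3(x_*)]}=-Cp_1e^{B-2\beta B}
\end{equation}
with $C>0$ independent of $B$. States $1$ and $2$ contribute only
$\mathcal{O}(p_1e^{-2\beta B})$. Thus, $a_1<0$ if first $B$ and then $\Omega$ is
chosen large. By continuity, this remains true if a sufficiently weak link
between $1$ and $2$ is added. For this fully connected network, the
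bound~\eqref{eq:gap} implies $a_1>0$ at small $E$. Intermediate amplitudes
therefore violate~\eqref{eq:conj} with $a_1>0$.

\section{Derivation of the bounds~\eqref{eq:seven} and~\eqref{eq:33}}
\label{app:sym}

\paragraph{Reduction to two occupied states.}
We set $k_0=1$, $s_i\equiv\sqrt{p_i}$ and $x_i\equiv\mu_i/2$. A common shift of
the $x_i$ allows us to impose
\begin{equation}\label{eq:gauge}
\sum_is_i\sinh x_i=0 .
\end{equation}
With $S\equiv\sum_is_i$ and $U\equiv\sum_is_i\cosh x_i=\sum_is_ie^{\pm x_i}$, we
find $Q_i=2Us_i\sinh x_i$ and $H_i=2(Ue^{x_i}-S)/s_i$. For any constant $c$,
\begin{equation}\label{eq:linear}
\frac{F-c\Sigma}{4U}=\sum_i\sinh x_i\left(Ue^{x_i}-S-c\,s_ix_i\right).
\end{equation}
This expression extends continuously to vectors $s\neq0$ with vanishing entries.
Hence, $\kappa\geq c$ if and only if it is non-negative for all $x$ and all
$s\geq0$ that obey~\eqref{eq:gauge}.

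At fixed $x$, both~\eqref{eq:linear} and the constraint~\eqref{eq:gauge} are
linear in $s$. It suffices to check the extreme rays of the admissible cone,
which have at most two non-zero entries. If there is only one, the corresponding
$x_i$ vanishes and $U=S$. The sum then equals
$S\sum_i\sinh x_i\,(e^{x_i}-1)\geq0$.

If there are two, we write $s_{1,2}=e^{\pm w}$, $x_1-x_2=2y>0$ and
$z\equiv y-2w$. Then $S=2\cosh w$ and $U^2=S^2+4\sinh^2y$, so that $U/S=\rho$ and
$U^2=4\sinh^2y/(1-\rho^{-2})$. Moreover,
\begin{equation}
Q_1=-Q_2=2\sinh2y,\qquad H_1-H_2=8\sinh y\cosh z,\qquad \Sigma=8y\sinh2y .
\end{equation}
Each empty state $l$ has a free variable $u=e^{x_l}$ and contributes
\begin{equation}
4U\sinh x_l\,(Ue^{x_l}-S)=-2U^2(1-u^2)\left(1-\frac1{\rho u}\right)
\end{equation}
to $F$. The minimum of this contribution is $-16\gamma(\rho)\sinh^2y$. Adding
all terms and dividing by $\Sigma$ gives~\eqref{eq:kN}. In particular, $\kappa$
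does not increase with $N$.

\paragraph{The threshold $N=7$.}
The numerator in the definition~\eqref{eq:gamma} of $\gamma$ equals
$(1-u)(u-1/\rho)(1+1/u)$. It is positive only for $1/\rho<u<1$, where it is at
most $(1-1/\rho)^2(1+\rho)/4$. Therefore,
\begin{equation}
\gamma\leq\frac{\rho-1}{8}\leq\frac{\cosh y-1}{8}.
\end{equation}
Inserting the midpoint of this interval shows that $8\gamma/(\rho-1)\to1$ for
$\rho\to1$. Integrating $2\cosh y+\cosh^{-2}y\geq3$ gives
$y\coth y\leq(2\cosh y+1)/3$. Together, these estimates yield
\begin{equation}
2\cosh y\cosh z-(N-2)\gamma-2y\coth y\geq
\left(\frac23-\frac{N-2}{8}\right)(\cosh y-1).
\end{equation}
The right hand side is non-negative for $N\leq7$, so that $\kappa\geq2$.
Conversely, for $z=0$ and $y\to0$, the ratio in~\eqref{eq:kN} is
\begin{equation}
2+\left(\frac13-\frac{N-2}{16}\right)y^2+o(y^2).
\end{equation}
Thus, $\kappa=2$ for $N\leq7$ and $\kappa<2$ for $N\geq8$.

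\paragraph{Failure for $N=34$.}
The function maximized in~\eqref{eq:gamma} is concave in $u$ and stationary at
$\rho=(1+u^2)/(2u^3)$. With $v\equiv u^2\in(0,1)$ and $D\equiv1+3v+4v^2$, we
obtain the parametrization
\begin{equation}\label{eq:param}
\rho=\frac{1+v}{2v^{3/2}},\qquad\gamma=\frac{1-v^2}{2D},\qquad
\frac{\dif\gamma}{\dif\rho}=\frac{2v^{5/2}(1+3v)}{D^2}>0 .
\end{equation}
We choose $e^y=4$ and $e^z=4/3$, for which $\rho^2=931/256>3.63$. The value
$v=0.55$ corresponds to $\rho^2<3.62$ and $\gamma=0.6975/7.72>0.09$. Since
$\gamma$ increases with $\rho$, equation~\eqref{eq:kN} gives
\begin{equation}
\kappa\leq\frac{425/96-32\times0.09}{(17/15)\ln4}<\frac{1.548}{1.571}<1 .
\end{equation}

\paragraph{Validity for $N=33$.}
With $q\equiv1/\cosh y\in(0,1)$, the claim $\kappa\geq1$ reads
\begin{equation}\label{eq:goal}
2\cosh z-31\gamma q\geq\frac{y}{\sinh y}.
\end{equation}
We separate the two sides by a linear function of $q$ in three steps.

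First, we bound $\gamma$. The slope in~\eqref{eq:param} obeys
\begin{equation}
v\frac{\dif}{\dif v}\ln\frac{\dif\gamma}{\dif\rho}
=\frac{5+24v+15v^2-12v^3}{2(1+3v)D}>0 .
\end{equation}
Since $\rho$ decreases with $v$, the function $\gamma(\rho)$ is concave. At
$v=9/16$, we have $\rho=50/27$, $\gamma=175/2024$ and
$\dif\gamma/\dif\rho=10449/128018$. The tangent at this point gives
\begin{equation}
31\gamma\leq(2.5302\ldots)\,\rho-2.0053\ldots\leq2.531\rho-2.005 .
\end{equation}
Let $\zeta\equiv\tanh y\tanh[(y-z)/2]$, so that $(q\rho)^2+\zeta^2=1$. Because
$2.531^2+1.31^2<2.85^2$, the Cauchy--Schwarz inequality gives
$2.531q\rho+1.31\zeta\leq2.85$. Hence,
\begin{equation}\label{eq:step1}
31\gamma q\leq2.85-1.31\zeta-2.005q .
\end{equation}

Second, we eliminate $z$. We use Taylor's theorem with
$|\tanh''|\leq4/\sqrt{27}<0.8$ and the identity $\tanh y\tanh(y/2)=1-q$ to obtain
\begin{equation}
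\zeta\geq1-q-\chi z-\frac{z^2}{10},\qquad
\chi\equiv\frac{\tanh y}{1+\cosh y}.
\end{equation}
Here, $\chi^2=q^2(1-q)/(1+q)$ is maximal at $q=(\sqrt5-1)/2$ and is smaller than
$0.091$. With $2\cosh z\geq2+z^2$, we find
\begin{equation}
2\cosh z+1.31\zeta\geq3.31-1.31q+0.869z^2-1.31\chi z\geq3.265-1.31q,
\end{equation}
since $1.31^2\times0.091/(4\times0.869)<0.045$. Combined with~\eqref{eq:step1},
this leads to
\begin{equation}\label{eq:step2}
2\cosh z-31\gamma q\geq0.415+0.695q .
\end{equation}

Third, the representation
\begin{equation}
\frac{y}{\sinh y}=\int_0^\infty\frac{q\,\dif x}{q(1+x^2)+2x}
\end{equation}
shows that the right hand side of~\eqref{eq:goal} is concave in $q$. At $q=1/2$,
its value is $\ell\equiv\ln(2+\sqrt3)/\sqrt3=0.76034\ldots$ and its slope is
$4(2\ell-1)/3=0.69425\ldots$. The tangent at this point gives
$y/\sinh y\leq0.414+0.695q$. Together with~\eqref{eq:step2}, this
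proves~\eqref{eq:goal}.

\section{Derivation of the bound~\eqref{eq:gap}}\label{app:gap}

\paragraph{Estimate at fixed time.}
Let $p$ be normalized and let $\pi_i\propto e^{-E_i(t)}$ be the instantaneous
equilibrium distribution. The variational characterization of the spectral
gap~\cite{levi17} gives, for every vector $\mu$,
\begin{equation}\label{eq:poincare}
\sum_{i<j}\pi_ik_{ij}(\mu_i-\mu_j)^2\geq\lambda\Var_\pi\mu
=\lambda\sum_{i<j}\pi_i\pi_j(\mu_i-\mu_j)^2 .
\end{equation}
The instantaneous gap is the largest constant with this property.

With $g_i\equiv p_i/\pi_i\propto e^{\mu_i}$, the currents are
$J_{ij}=\pi_ik_{ij}(g_i-g_j)$. The mean value theorem gives
$J_{ij}A_{ij}\geq g_{\min}\pi_ik_{ij}A_{ij}^2$. Since
$\Var_p\mu\leq g_{\max}\Var_\pi\mu$ and $g_{\max}\leq e^\delta g_{\min}$,
inequality~\eqref{eq:poincare} implies
$\Sigma\geq\lambda e^{-\delta}\Var_p\mu$. Let $I\equiv\sum_iQ_i^2/p_i$, which is
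the Fisher information with respect to time~\cite{ito20}. From $\sum_iQ_i=0$ and
the Cauchy--Schwarz inequality, we have $\Sigma^2\leq I\Var_p\mu$ and therefore
\begin{equation}\label{eq:I}
I\geq\lambda e^{-\delta}\,\Sigma .
\end{equation}

Next, convexity gives $m_{ij}\psi_{ij}(A_{ij})\leq J_{ij}A_{ij}$, and thus
$\sum_iR_i=\Psi\leq\Sigma$. Together with
$|J_{ij}|=p_ik_{ij}|1-e^{-A_{ij}}|\leq p_ik_{ij}\delta e^\delta$, it also gives
$R_i/p_i\leq K\delta^2e^\delta$. Hence,
$\sum_iR_i^2/p_i\leq K\delta^2e^\delta\Sigma$. Applying the Cauchy--Schwarz
inequality to~\eqref{eq:F} leads to
\begin{equation}
F\geq\sqrt I\left(\sqrt I-\delta\sqrt{Ke^\delta\Sigma}\right)
\geq\left(\lambda e^{-\delta}-\delta\sqrt{\lambda K}\right)\Sigma .
\end{equation}
The last step uses~\eqref{eq:I} and the assumed positivity of the last bracket.
Averaging over one period proves the bound~\eqref{eq:gap}.

\paragraph{The choice~\eqref{eq:apriori}.}
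We compare $p(t)$ with a family of concave curves, in the spirit of
thermo-majorization~\cite{horo13}. Let $\pi_i^0\propto e^{-E_i^0}$ be normalized.
For a set $\mathcal S$ of states, $p_{\mathcal S}$ and $\pi^0_{\mathcal S}$
denote its total probabilities. For $\eta\geq0$, let $\Gamma_\eta$ be the
piecewise linear function with $\Gamma_\eta(0)=0$ and $\Gamma_\eta(1)=1$ whose
slope is multiplied by $e^{-\eta}$ at each distinct point
$\pi^0_{\mathcal S}\in(0,1)$. There are at most $2^N-2$ such points, and
$\Gamma_\eta\to1$ at each of them for $\eta\to\infty$. As $p(t)$ is positive and
periodic, there is a smallest $\eta\geq0$ such that
\begin{equation}\label{eq:major}
p_{\mathcal S}(t)\leq\Gamma_\eta(\pi^0_{\mathcal S})
\qquad\text{for all }\mathcal S\text{ and }t.
\end{equation}

Suppose that $\eta>\varepsilon$. By minimality, equality holds for some non-empty
proper subset $\mathcal S$ at some time, at which $p_{\mathcal S}$ is maximal.
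Let $\Gamma'_-$ and $\Gamma'_+=e^{-\eta}\Gamma'_-$ be the slopes to the left and
right of $\pi^0_{\mathcal S}$. Applying~\eqref{eq:major} to $\mathcal S$ with one
state removed or added gives
\begin{equation}
p_i/\pi_i^0\geq\Gamma'_-\quad\text{for }i\in\mathcal S,\qquad
p_j/\pi_j^0\leq\Gamma'_+\quad\text{for }j\notin\mathcal S .
\end{equation}
Thus, $A_{ij}\geq\eta-\varepsilon>0$ on every link that leaves $\mathcal S$.
Since the network is connected, $\partial_tp_{\mathcal S}<0$, which contradicts
the maximality. Hence, $\eta\leq\varepsilon$.

Applied to single states and their complements, inequality~\eqref{eq:major}
gives $\Gamma_\eta'(1)\leq p_i/\pi_i^0\leq\Gamma_\eta'(0)$. The values of
$\ln(p_i/\pi_i^0)$ therefore differ by at most $(2^N-2)\varepsilon$. Up to a
common constant, $\mu_i=\ln(p_i/\pi_i^0)+E_i-E_i^0$, which
proves that~\eqref{eq:apriori} is admissible.

\paragraph{Weak driving and sharpness.}
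To first order in $\mu$, we have $Q_i=p_i\sum_jk_{ij}(\mu_i-\mu_j)$ and $R_i=0$,
with the rates evaluated at the energies $-\ln p_i$. Along the slowest mode,
$Q_i=\lambda p_i\mu_i$. Thus $F/\Sigma\to\lambda$, and the pulses of
Appendix~\ref{app:sat} approach the phase $\arctan(\Omega/\lambda)$.

On any link, $\pi_i+\pi_j\leq1$ implies
\begin{equation}
\frac{\pi_ik_{ij}}{\pi_i\pi_j}
=\frac{k_{0,ij}}{\pi_i^{\alpha_{ij}}\pi_j^{1-\alpha_{ij}}}
\geq\frac{k_{0,ij}}{f(\alpha_{ij})}.
\end{equation}
For a fully connected network, comparing the two sums in~\eqref{eq:poincare} term
by term gives $\lambda\geq\min_{i<j}k_{0,ij}/f(\alpha_{ij})$.

Finally, consider the chain $1$--$3$--$2$ with unit rate amplitudes and symmetric
splitting. We take $p=(1,1,\eta^2)$ and $\mu=(2x,-2x,-x^2/2)$ with $x=3\eta$. To
leading order for $\eta\to0$,
\begin{equation}
Q_1H_1\simeq Q_2H_2\simeq4\eta^2x^2,\qquad
Q_3\simeq-\eta x^2,\qquad H_3\simeq x^2/\eta .
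\end{equation}
Thus, $F\simeq8\eta^2x^2-x^4=-9\eta^4<0$. The corresponding short pulses have
$\lambda\simeq\eta$, $K\simeq2/\eta$ and $\delta\simeq12\eta$. They lead to
$a_1<0$ at $\delta\simeq12\sqrt2\,\sqrt{\lambda/K}$, as claimed in
section~\ref{sec:gap}.

\end{document}
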